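\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{EFX Allocations Exist on Large Hypergraphs of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central open question of discrete fair division is whether additive valuations always admit an allocation that is envy-free up to any good (EFX). Christodoulou, Fiat, Koutsoupias, and Sgouritsa proposed to approach it by limiting the number of agents who value each good. When this number is two, the instance is a multigraph, and the question has been settled. When it is three or more, the instance is a hypergraph, and exact EFX was known only under strong restrictions, such as the absence of short cycles.

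We prove that complete EFX allocations exist on large hypergraphs of any bounded rank. For every $r$ there is an $\varepsilon>0$ such that the following holds for all large $n$. If $n$ additive agents share at most $2^{n^{\varepsilon}}$ goods, and each good has positive value for at most $r$ agents, then a complete EFX allocation exists. Nothing is assumed about the girth, the degrees, the intersections of the edges, or the values. With no bound on the number of goods, we obtain EFX up to a relative error of $2^{-n^{\varepsilon}/2}$.
\end{abstract}

\section{Introduction}

A basic task in algorithmic game theory is to divide $m$ indivisible goods fairly among $n$ agents. Envy cannot always be avoided, and the standard substitute is \emph{envy-freeness up to any good} (EFX) \cite{CKM}: no agent should prefer a proper subset of another agent's bundle to her own bundle. EFX allocations can fail to exist for submodular valuations \cite{counter}. For additive valuations they exist for three agents \cite{CGM}, and the general case is open.

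Christodoulou, Fiat, Koutsoupias, and Sgouritsa \cite{CFKS} suggested looking at who values what. They took the agents to be the vertices of a simple graph and the goods to be its edges, and showed that an EFX allocation always exists. They also showed that one cannot always give each edge to one of its endpoints. The graphs on which this is always possible were studied by Zeng and Mehta \cite{ZM} and characterized by Zeng \cite{Zeng}, and all of them are bipartite or become so after one vertex is deleted. For general allocations, the existence theorem has been extended to all additive multigraph instances \cite{multi}.

Every instance is a hypergraph instance, in which a good joins the agents who value it. The natural measure of the distance from graphs to the full problem is then the \emph{rank}, the largest number of agents who value a common good. Already in rank three, two agents may compete for goods that involve every other agent, and an agent may value something in every bundle. Earlier results for hypergraphs exclude this by forbidding short cycles. We show that no structural restriction is needed once there are enough agents.

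\begin{theorem}\label{thm:main}
For every $r$ there is an $n_0$ such that the following holds with $\varepsilon=6^{-r}/12$. Every additive instance of rank at most $r$, with $n\ge n_0$ agents and $m\le 2^{n^\varepsilon}$ goods, has a complete EFX allocation.
\end{theorem}

For a fixed rank, it therefore suffices that the number of agents exceed a constant and a fixed power of $\log m$. In particular, all but finitely many simple hypergraphs of rank $r$ admit an EFX allocation for every additive valuation. The same holds if each edge may be repeated polynomially many times. To our knowledge this was open even for $r=3$.

The theorem does not settle the additive EFX conjecture, which is the same statement with no conditions on $n$ and $m$. Our constant $n_0$ is very large, and we do not claim a polynomial running time. We also do not know how to remove the bound on $m$ for exact EFX, although Corollary~\ref{cor:approx} removes it at the cost of an exponentially small error.

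\section{Preliminaries}

\subsection{Fair Division Definitions}

There is a set of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good, and $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} is a list of disjoint bundles $X_1,\dots,X_n\subseteq M$. The goods in no bundle form the \emph{pool}, and the allocation is \emph{complete} if the pool is empty. We write $u_i=v_i(X_i)$ for the current utility of agent $i$. She \emph{envies} a set $S$ if $v_i(S)>u_i$, and $S$ is \emph{envied} if some agent envies it.

\begin{definition}
An allocation is EFX if no proper subset of a bundle is envied. It is \emph{valid} if it is EFX and no single good in the pool is envied. It is $\alpha$-EFX if $u_i\ge\alpha\, v_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$.
\end{definition}

This is the strong form of EFX, in which the removed good may have value zero. The \emph{envy graph} has an arc $i\to j$ when $i$ envies $X_j$. Passing bundles along a cycle of this graph raises utilities and preserves validity \cite{LMMS}. A \emph{source} is an agent whose bundle is not envied. If utilities do not decrease, then a set that is not envied stays so. We use this without further comment.

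\subsection{Hypergraph Definitions}

Agent $i$ \emph{sees} the good $g$ if $v_i(g)>0$. The agents who see $g$ are its \emph{endpoints}, and we denote their set by $N(g)$. The instance has \emph{rank} at most $r$ if $|N(g)|\le r$ for all $g$. Different goods may have the same endpoints. We need two results from combinatorics.

\begin{theorem}[Sunflower Lemma \cite{ER}]\label{thm:sunflower}
For all $r$ and $k$ there is a $Q$ such that any $Q$ sets of size at most $r$, with repetitions allowed, include $k$ sets whose pairwise intersections are all equal.
\end{theorem}

\begin{theorem}[Rainbow Cycle Theorem \cite{rainbow}]\label{thm:rainbow}
Suppose the vertices of a digraph are divided into more than $d^4+d$ nonempty parts of size at most $d$, and every vertex has an incoming arc from every other part. Then some directed cycle visits each part at most once.
\end{theorem}

\subsection{Preliminary Examples}

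We first recall from \cite{CFKS} why goods must sometimes go to agents who do not see them. In $K_4$, let two disjoint edges be worth $10$ to their endpoints and let the other four be worth $1$. If every edge goes to an endpoint, then the two agents who receive the valuable edges are both envied. Neither can also take the edge between them. That edge has to be given to a source instead.

Our plan is to create many sources and to spread the pool among them. The next example shows the main difficulty. Suppose that each source $z$ holds a single good $x_z$, and that some agent $k$ values every $x_z$ exactly as much as her own bundle. If the pool consists of a great many goods of tiny value to $k$, then no source can take two of them. An agent like $k$, who sees the bundles of many sources, will be called a \emph{hub}.

We will often raise utilities by the following variant of a step from \cite{CKMS}. Take a valid allocation with no empty bundle, an inclusion-minimal envied subset $T$ of the pool, and an agent who envies $T$, called the \emph{taker}. An \emph{upgrade} gives $T$ to the taker and returns her old bundle to the pool. Then, as long as some single good in the pool is envied, it gives this good to an agent who envies it, in exchange for her bundle.

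\begin{lemma}\label{lem:upgrade}
An upgrade preserves validity, lowers no utility, and raises the utility of the taker. If all the takers in a sequence of upgrades belong to a set $A$, then at most $|A|$ of the initial sources outside $A$ change their bundles.
\end{lemma}

\begin{proof}
Each exchange raises the utility of the agent involved, so the upgrade ends. Every new bundle is $T$ or a singleton, so the result is valid. Note that $|T|\ge2$.

If a returned bundle has at least two goods, or belonged to a source, then none of its goods is envied. The exchanges therefore form a chain, which starts only if the taker held a singleton and stops as soon as such a bundle is returned. Let $c$ be the number of agents in $A$ who hold at least two goods. If the taker held at least two goods, then $c$ does not change. Otherwise taking $T$ raises $c$ by one, and only the last exchange of the chain can lower it, by one. So $c$ never decreases over an upgrade. An initial source outside $A$ can give up her original bundle only in the last exchange of a chain, and in such an upgrade $c$ increases. Since $c\le|A|$, the bound follows.
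\end{proof}

\subsection{Related Work}

EFX allocations exist on simple graphs for monotone valuations \cite{CFKS}, and on multigraphs for cancelable valuations, which include additive ones \cite{multi}. For monotone valuations they also exist on multigraphs in which each agent is adjacent to at most about a quarter of the others \cite{SS}. On hypergraphs, Lianeas, Sgouritsa, and Sotiriou \cite{LSS} prove existence when the girth is at least four, with a further condition if edges are repeated. If any two agents share at most one good, then envy can be eliminated up to any \emph{two} goods \cite{KSS,KLSS}. These hypergraph results allow unbounded rank and monotone valuations, but they do not apply when pairs of agents share many goods. For general additive instances, the best approximation that we know of is $1/\sqrt2$-EFX \cite{Prakash}.

We borrow several ideas. Giving leftover edges to unenvied vertices is from \cite{CFKS}. Minimal envied sets and improving cycles through sources are from \cite{CKMS}. Chaudhury et al.\ \cite{rainbow} introduced rainbow cycles to bound the number of \emph{unallocated} goods that few agents value, and we use them in the same way inside Lemma~\ref{lem:absorb}. Our initial allocation uses a variant of the Eisenberg--Gale program \cite{EG}, the forest rounding of \cite{LST}, and the idea of bounding envy by prices \cite{BKV}. The new ingredients are the creation of linearly many sources and the treatment of hubs. Together they let us allocate every good.

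\section{Existence of EFX Allocations on Hypergraphs of Bounded Rank}

In this section we prove Theorem~\ref{thm:main}. Fix $r$ and assume that $n$ is large. All constants, including those in the $O(\cdot)$ notation, depend only on $r$.

We may assume that each agent sees a good that nobody else sees. Indeed, give each agent a new private good, worth less to her than any positive difference between her values for two subsets of $M$. Deleting these goods from an EFX allocation leaves an EFX allocation. After this change we have $\log_2m\le2n^\varepsilon$.

We first build a valid allocation with linearly many sources. We then complete it in one of two ways, depending on whether many sources hold several goods or many hold only one. Two general lemmas are needed. The first produces sources.

\begin{lemma}\label{lem:order}
Suppose that each of $n'$ agents has an ordered list of items, that each item is on at most $r$ lists, and that each list contains an item that is on no other list. Then the agents can be ordered so that, if each in turn takes the first remaining item on her list, at least $n'/(6r^4)$ of them take an item that is on the list of no later agent.
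\end{lemma}

\begin{proof}
We build the order in rounds. Let $\ell=2r^2$. At the start of a round, delete the agents who have picked and the items they took. Call an item \emph{popular} if it is among the first $\ell$ items of some list. By double counting, some agent $z$ has at most $r\ell$ popular items on her list.

Let $y$ be the first remaining item of $z$, and let all other remaining agents who list $y$ pick. If $y$ is still available, then $z$ takes it and the round ends. Otherwise we say that $z$ \emph{loses} $y$, and we repeat with her first remaining item. The round ends because $z$ has a private item, and her item is on the list of no later agent.

Suppose that $z$ loses $f$ items. Then at most $r(f+1)$ agents pick in the round. An unpopular lost item was taken by an agent whose first $\ell$ items had all been taken in this round. Each item is on at most $r$ lists, so there are at most $r^2(f+1)/\ell=(f+1)/2$ such agents. Hence $f\le r\ell+(f+1)/2$, which gives $f\le4r^3+1$. Each round therefore uses at most $6r^4$ agents.
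\end{proof}

The second lemma spreads goods evenly.

\begin{lemma}\label{lem:spread}
Let $w_j:S\to[0,1]$ be weight functions on a finite set $S$, each of total weight at most $\Lambda$. Suppose that each element has positive weight under at most $r$ of them. Suppose also that there are more than $\Phi+6r\Lambda$ bins, and that each element is forbidden from at most $\Phi$ bins. Then the elements can be put in allowed bins so that every bin has weight at most $1$ under every $w_j$.
\end{lemma}

\begin{proof}
Draw an arc from $g$ to $g'\ne g$ if $w_j(g)>0$ and $w_j(g')>1/2$ for some $j$. All out-degrees are at most $2r\Lambda$, so every subgraph has a vertex with at most $4r\Lambda$ neighbors. We can therefore order the elements so that each has at most $4r\Lambda$ earlier neighbors.

In this order, put each element $g$ in an allowed bin that contains no neighbor of $g$ and has current weight at most $1/2$ under every $w_j$ with $w_j(g)>0$. At most $\Phi+4r\Lambda+2r\Lambda$ bins are excluded. If $w_j(g)\le1/2$, then the $w_j$-weight of the bin stays at most $1$. If $w_j(g)>1/2$, then every other element of positive $w_j$-weight is a neighbor of $g$, so the bin had $w_j$-weight zero.
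\end{proof}

\paragraph{The initial allocation.}
Let $\kappa=1/(144r^9)$. Divide the agents into $D$ \emph{groups} of size at most $\lceil n/D\rceil$, where $D\ge r$ is a constant that will be chosen in Lemma~\ref{lem:packs}.

\begin{lemma}\label{lem:start}
There is a partition of $M$ into $n$ \emph{base goods} and two sets $G,G'$, and there is a valid allocation, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every bundle is either a single base good or a \emph{pack}. A pack is a set of at least two goods of $G'$ whose endpoints all lie in some $r$ groups. In particular, $G$ lies in the pool.
\item For every agent and every $\theta\ge0$, if $j$ goods of $G\cup G'$ are worth more than $\theta$ to her, then at least $(j-\sqrt n)/4$ of them lie in $G$.
\item All utilities are positive, and all but $O(\sqrt n)$ agents $i$ satisfy $\sum_{g\in M}\min\{1,v_i(g)/u_i\}\le2\sqrt n$.
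\item There are at least $2\kappa n$ sources.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Base goods.} Apply Lemma~\ref{lem:order}, where each agent lists the goods she sees in decreasing order of value. The goods taken are the base goods. Let $a_i>0$ be the value of agent $i$ for her base good, and let $P$ be the set of the other goods. Then $v_i(g)\le a_i$ for all $g\in P$. There is also a set $Z_0$ of at least $n/(6r^4)$ agents whose base goods are worth at most $a_i$ to every agent $i$.

Split $P$ uniformly at random into $G$ and $G'$. For a given agent and a given $j$, the probability that one side contains fewer than $j/4$ of her $j$ best goods in $P$ is at most $2e^{-j/8}$. By a union bound, there is a split for which this happens for no agent and no $j\ge\sqrt n$. Fix such a split. Then (b) holds for both $G$ and $G'$. Integrating over $\theta\in[0,\tau]$ gives, for every agent $i$ and every $\tau>0$,
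\begin{equation}\label{eq:balance}
\sum_{g\in P}\min\{1,v_i(g)/\tau\}\ \le\ \sqrt n+4\sum_{g\in S}\min\{1,v_i(g)/\tau\}
\qquad\text{for }S\in\{G,G'\}.
\end{equation}

\emph{Prices.} Let $Q$ be given by Theorem~\ref{thm:sunflower} for $k=2r$, and let $B=D^r(Q+2r+1)+1$. Define $\varphi(x)=x$ for $x\le1$ and $\varphi(x)=1+\ln x$ for $x\ge1$. Choose a fractional allocation $(y_i)$ of all of $G'$ that maximizes $\sum_i\varphi\bigl(v_i(y_i)/(Ba_i)\bigr)$, and put
\[
t_i=\max\{a_i,\ v_i(y_i)/B\},\qquad \pi(g)=\max_i v_i(g)/t_i\quad(g\in G').
\]
We call $\pi(g)$ the \emph{price} of $g$, and note that $\pi(g)\le1$. The derivative of the objective with respect to the share of $g$ held by $i$ is $v_i(g)/(Bt_i)$. So $i$ holds a share of $g$ only if $v_i(g)=t_i\pi(g)$. It follows that the price of $y_i$ is $v_i(y_i)/t_i\le B$, and that $\pi(G')\le Bn$. Call $i$ \emph{rich} if $t_i>a_i$. The price of $y_i$ is then exactly $B$.

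Discard the goods of price zero from the $y_i$. Shifting shares around a cycle of the support preserves the price of every $y_i$, so we may assume that the support is a forest. Root each tree at an agent and give each good to its parent. Each agent loses at most one share. The rich agents thus receive disjoint sets of price at least $B-1$, and each rich agent $i$ has $v_i=t_i\pi$ on her set.

\emph{Packs.} Fix a rich agent $i$. Her set has a subset of price at least $(B-1)/D^r=Q+2r+1$ whose endpoints all lie in some $r$ groups. Among the $Q$ most expensive goods of this subset, choose $2r$ whose endpoint sets have a common pairwise intersection $J_i$. Then $i\in J_i$ and $|J_i|\le r$. Divide these goods into $r$ pairs. Extend each pair, if necessary, by unused goods of the subset outside the top $Q$, in decreasing order of price, until its price exceeds $1$. Each resulting set has price at most $2$, so there are enough goods. These $r$ sets are the packs of $i$.

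Every proper subset of a pack has price at most $1$, so it is worth at most $t_j$ to each agent $j$. An agent $j$ who values a pack of $i$ above $t_j$ must therefore see all of its goods, and so she lies in $J_i$. Agent $i$ herself values each of her packs above $t_i$.

\emph{The allocation.} Treat the base goods and the packs as items. Give the agents who are not rich their base goods. As long as one of them strictly prefers a free item to her own, let her switch to it. Then let the rich agents pick in the order given by Lemma~\ref{lem:order}. Rich agent $i$ lists the free items worth more than $t_i$ to her, in decreasing order of value, followed by a private dummy item. She never takes the dummy, since the other members of $J_i$ hold at most $r-1$ of her $r$ packs.

Now $u_i\ge t_i\ge a_i$ for all $i$. No proper subset of a pack is envied, no good of $P$ is envied, and no item that was left free is envied. So the allocation is valid, and (a) holds.

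For (c), inequality \eqref{eq:balance} shows that the sum in question is at most
\[
\sqrt n+4v_i(G')/t_i+\#\{\text{base goods seen by }i\}.
\]
Summed over all agents, the last two terms give at most $4rBn+rn$. So they exceed $\sqrt n$ for only $O(\sqrt n)$ agents.

For (d), let $\rho$ be the number of rich agents. A rich agent whose item is on no later list is a source, so there are at least $\rho/(6r^4)$ sources. This suffices if $\rho\ge n/(12r^5)$, so assume that $\rho$ is smaller. When the switching ends, at most $(r-1)\rho$ agents hold packs, so at most $r\rho$ base goods are free. Nobody switches to the base good of a member of $Z_0$. Hence all but $r\rho$ members of $Z_0$ still hold their base goods. These agents are sources, and there are at least $n/(12r^4)$ of them.
\end{proof}

We call the $O(\sqrt n)$ exceptions in (c) \emph{busy}. From now on utilities never decrease. So in every later valid allocation, an agent $j$ who is not busy has weights $v_j(g)/u_j\le1$ on the pool, with total at most $2\sqrt n$.

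\paragraph{Many sources hold packs.}
Here the hubs can be satisfied with goods from $G$, which we kept out of the packs for this purpose. This case does not use the bound on $m$.

\begin{lemma}\label{lem:packs}
If at least $\kappa n$ sources hold packs, then there is a complete EFX allocation.
\end{lemma}

\begin{proof}
Let $Z$ be the set of these sources, and put $p=\kappa n/(30000r^2)$ and $K=2000rp$. Call a group \emph{crowded} if its members see goods in more than $\kappa n/(2r)$ of the packs held by $Z$. At most $2r^2/\kappa$ groups are crowded. In this proof, the hubs are the busy agents and the members of crowded groups. We choose the constant $D$ so large that there are at most $p/(33r^2)$ hubs. Every other agent sees goods in at most $\kappa n/(2r)$ of the packs held by $Z$.

Let $P^*$ consist of $G\cup G'$ and the base goods that are now in the pool, and let $G^*=P^*\setminus G'$. Then $G^*$ lies in the pool. For a hub $k$ who sees more than $K$ goods of $P^*$, choose $\tau_k>0$ so that the weights $w_k(g)=\min\{1,v_k(g)/\tau_k\}$ satisfy $w_k(P^*)=K$. By \eqref{eq:balance}, we have $w_k(G^*)\ge(K-\sqrt n)/4$. For any other hub, put $\tau_k=0$, and let $w_k$ be $1$ on the goods she sees and $0$ elsewhere.

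Call an agent a \emph{player} if she is a hub, or if for some hub $k$ she sees goods of $G^*$ of total $w_k$-weight more than $K/(32r)$. Each hub accounts for at most $32r^2$ further players, so there are at most $p$ players.

Apply Lemma~\ref{lem:spread} to $G^*$, with the weights $v_j/u_j$ for non-hubs and $16p\,w_k/K$ for hubs. This divides $G^*$ into at most $100rp$ \emph{cells}. No non-hub envies a cell, and every cell has $w_k$-weight at most $K/(16p)$ for every hub $k$.

We now perform upgrades until
\begin{equation}\label{eq:slack}
v_k(g)+2\tau_k\le u_k\qquad\text{for every hub $k$ and every good $g$ in the pool.}
\end{equation}
Each taker will be a player, and she will take at most one good together with part of one cell. The goods of $G^*$ are never envied as single goods, so they leave the pool only in this way.

Suppose that \eqref{eq:slack} fails for $k$ and $g$. Then $\tau_k>0$, by validity. Consider the goods of $G^*\setminus\{g\}$ that are in the pool and are not seen by any endpoint of $g$ who is not a player. Their $w_k$-weight is at least
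\[
\frac{K-\sqrt n}{4}-p\Bigl(\frac K{16p}+1\Bigr)-1-\frac K{32}\ \ge\ \frac K8 .
\]
So some cell contains a set $Y$ of these goods with $w_k(Y)>2$. Then $v_k(Y)>2\tau_k$, and $k$ envies $Y\cup\{g\}$. An agent who is not a player does not envy this set, since she sees either only $g$ or only part of a cell. We upgrade with a minimal envied subset of it. Each upgrade raises the total utility, so \eqref{eq:slack} eventually holds.

By Lemma~\ref{lem:upgrade}, at least $\kappa n-2p$ members of $Z$ still hold their packs. These packs will be our bins. The goods outside $P^*$ were initially held as singletons, and an agent who is not a player changes her bundle only to receive one of them as a singleton. So the pool contains at most $p$ goods outside $P^*$, and its $w_k$-weight is at most $K+p$.

Forbid the pool good $g$ from a pack if a non-hub endpoint of $g$ sees a good in the pack, or if a hub endpoint $k$ of $g$ values the pack above $\tau_k$. A pack of the second kind has $w_k$-weight at least $1$, so there are at most $K$ of them for each $k$. By the choice of $p$,
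\[
\kappa n-2p\ >\ r\Bigl(\frac{\kappa n}{2r}+K\Bigr)+6r(K+p).
\]
Hence Lemma~\ref{lem:spread} distributes the whole pool among the bins, with the weights $v_j/u_j$ for non-hubs and $w_k$ for hubs.

We check that no enlarged bundle is envied. An agent who sees none of the added goods sees only the pack, which was not envied. A non-hub $j$ who sees an added good sees nothing in the pack, and she values the added goods at most $u_j$. A hub $k$ who sees an added good $g$ values the pack at most $\tau_k$. The added goods have $w_k$-weight at most $1$, so either she sees only $g$ among them, or she values them at most $\tau_k$ in total. In both cases \eqref{eq:slack} applies. The other bundles are unchanged, so the allocation is complete and EFX.
\end{proof}

\paragraph{Many sources hold single goods.}
Assume from now on that at least $\kappa n$ sources hold single goods. A source of this kind can always take one good from the pool, since the proper subsets of the resulting pair are not envied. As we saw in Section 2.3, however, a hub may prevent her from taking two. We will try to move the pool into the other bundles. Each time this fails, some hub will have doubled her margin over the sources.

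Let $Z$ be the set of these sources who are not busy. We call the good $x_z$ held by $z\in Z$ her \emph{anchor}. Start with $H=\emptyset$ and $\beta=\varepsilon$. As long as some agent outside $H$ sees at least $n^{1-6\beta}$ anchors, add her to $H$, keep in $Z$ only the agents whose anchors she sees, and multiply $\beta$ by $6$. Every member of $H$ sees every remaining anchor. So this stops with $|H|\le r$ and $\varepsilon\le\beta\le1/12$. The members of $H$ are now our hubs, and we remove them from $Z$. Then $|Z|\ge n^{1-\beta}-r$. Put $V_z=N(x_z)\setminus H$, and let
\[
d=n^{1-6\beta},\qquad q=n^{1-5\beta},\qquad s=\lceil n^{1-3\beta/2}\rceil,\qquad R=(2r)^4+2r+1 .
\]
Each agent lies in at most $d$ of the sets $V_z$.

The agents of $Z$ start out \emph{protected}. An agent stops being protected when her bundle changes or when we explicitly drop her. Lemma~\ref{lem:phases} will show that at least $n^{1-\beta}/2$ agents stay protected throughout. The \emph{gap} of a hub $k$ at $z$ is
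\[
\Delta_k(z)=u_k-v_k(x_z)\ \ge\ 0 .
\]
A set $S$ \emph{blocks} $z$ if $v_k(S)>4\Delta_k(z)$ for some hub $k$. The next lemma is how the construction will end.

\begin{lemma}\label{lem:place}
Suppose that the allocation is valid and that at least $n^{1-\beta}/2$ agents are protected. Suppose that the pool consists of $O(s)$ goods together with $O(\sqrt n)$ disjoint sets that are not envied, each of which fails to block at least $q$ protected agents. Then there is a complete EFX allocation.
\end{lemma}

\begin{proof}
Treat the sets $S$ one at a time. Put aside the at most $4r$ goods $g\in S$ with $v_k(g)>v_k(S)/4$ for some hub $k$. Choose $25r+1$ protected agents $z$ who have not been used yet, are not blocked by $S$, and have pairwise disjoint sets $V_z$. This can be done greedily: only $O(\sqrt n)$ agents have been used, each choice excludes at most $rd$ agents, and $d+\sqrt n=o(q)$.

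Forbid a good from $z$ if a member of $V_z$ sees it. This forbids each good from at most $r$ of the chosen agents. Apply Lemma~\ref{lem:spread} to the rest of $S$, with the weights $4v_k/v_k(S)$ for the hubs with $v_k(S)>0$. Consider an enlarged bundle. A hub $k$ values the added goods at most $v_k(S)/4\le\Delta_k(z)$, a member of $V_z$ sees only $x_z$, and any other agent sees only a subset of $S$. So the bundle is not envied.

There remain $O(s)=o(n^{1-\beta})$ goods. Give each of them to a different unused protected agent.
\end{proof}

To control the scale of the gaps, we keep for each hub $k$ a number $b_k\ge0$ and a \emph{stock} of pool goods, each worth at least $b_k$ to her. Initially $b_k$ is her $s$-th largest value in $G$, and the stock consists of her $s$ best goods in $G$. If she sees fewer than $s$ goods of $G$, then $b_k=0$ and the stock is empty. Stocks of different hubs may overlap.

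To \emph{update} the stock of $k$, we check whether the pool has at least $2s$ goods worth more than $b_k$ to her. If so, we replace the stock by her $s$ best goods in the pool, and we let $b_k$ be the least of their values. By Lemma~\ref{lem:start}(b), at most $n+5s$ goods of $M$ are initially worth more than $b_k$ to her. Each replacement lowers this number by at least $s$. Hence
\begin{equation}\label{eq:values}
b_k\text{ takes at most }n/s+6\text{ values.}
\end{equation}

The construction runs in \emph{phases}, each of which has three steps.

\medskip\noindent\emph{Step 1: Cells.}
Update the stocks. Set aside the stock goods, and the pool goods that are worth more than $b_k$ to some hub $k$. These are at most $3rs$ goods. By Lemma~\ref{lem:spread}, divide the rest of the pool into $O(\sqrt n)$ \emph{cells} that only busy agents can envy. If some cell is envied, upgrade with a minimal envied subset of it and start this step again. The step ends with no cell envied. All takers are busy, so by Lemma~\ref{lem:upgrade} it costs $O(\sqrt n)$ protected agents.

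\medskip\noindent\emph{Step 2: Reserves.}
Call a set \emph{heavy} if fewer than $2q$ protected agents are not blocked by it. For every set of at least two goods, fix a division into two \emph{halves} whose sizes differ by at most one. We build a family of disjoint \emph{reserves}, starting with none, by applying the following operations as long as possible.
\begin{itemize}
\item If there are fewer than $R+r$ reserves and the unreserved part of some cell is heavy, make that part a new reserve.
\item If a reserve has a heavy half, replace the reserve by that half, and return the other half to its cell.
\end{itemize}
After each operation, drop the protected agents that the new reserve does not block. There are $O(\log m)$ operations, and each drops fewer than $2q$ agents. At the end, every reserve blocks every protected agent. Moreover, each reserve is a single good or consists of two halves that are not heavy.

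If there are fewer than $R+r$ reserves, then no unreserved part of a cell is heavy, and Lemma~\ref{lem:place} finishes the construction. Otherwise, call the reserves $\Xi_1,\dots,\Xi_{R+r}$. The $j$-th \emph{kit} consists of $\Xi_j$ and one stock good $f_{j,k}$ for each hub $k$ with $b_k>0$. We choose all these stock goods to be distinct.

Let $\Xi_j(z)$ be the set of goods in $\Xi_j$ that no member of $V_z$ sees. Drop $z$ if a member of $V_z$ sees some $f_{j,k}$, or if $v_k(\Xi_j(z))<v_k(\Xi_j)/2$ for some $j$ and some hub $k$. A given good is seen by a member of $V_z$ for at most $rd$ agents $z$. So by averaging, only $O(d)$ agents are dropped.

Let $Z^*$ be the set of agents who are still protected. For $z\in Z^*$, the \emph{tests} of $z$ in kit $j$ are the set $\Xi_j(z)$ and the singletons $\{f_{j,k}\}$. No test is envied, and no member of $V_z$ sees a good in a test of $z$. Since $x_z$ is not envied either, we have the following fact.
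\begin{equation}\label{eq:onlyhubs}
\text{If $T$ is a test of $z$, then an envied subset of $T\cup\{x_z\}$ contains $x_z$ and is envied only by hubs.}
\end{equation}

\noindent\emph{Step 3: Absorption.}
Call a pool good \emph{free} if it is in no kit and no stock. We move free goods into bundles, as the next lemma describes.

\begin{lemma}\label{lem:absorb}
Without lowering any utility, we can reach a valid allocation in which one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There are fewer than $R$ free goods.
\item For some $z\in Z^*$ and some kit $j$, the set $T\cup\{x_z\}$ is not envied for any test $T$ of $z$ in kit $j$.
\end{enumerate}
In this allocation, at most $r$ agents of $Z^*$ have changed their bundles, and at most $r$ stock goods are outside the pool.
\end{lemma}

\begin{proof}
Call a bundle \emph{special} if it contains the anchor of some $z\in Z^*$. We maintain the following invariant. Every such anchor $x_z$ is in a bundle. This bundle is either $\{x_z\}$, held by $z$, or a subset of $T\cup\{x_z\}$ for a test $T$ of $z$, held by a hub. No other bundle contains a good from a kit or a stock. Since there are at most $r$ hubs, the invariant implies the last sentence of the lemma. It also implies that at least $R$ kits lie entirely in the pool.

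Suppose that neither (i) nor (ii) holds. We show how to raise the total utility, or else to keep all utilities and shrink the pool. This can happen only finitely often.

If the envy graph has a cycle, pass the bundles along it. By \eqref{eq:onlyhubs}, this preserves the invariant. If there are a source $c$ with a non-special bundle and a free good $g$ such that $X_c\cup\{g\}$ is not envied, add $g$ to $X_c$. Assume that neither move applies.

Choose free goods $g_1,\dots,g_R$, and choose $R$ kits that lie in the pool, numbered $1,\dots,R$. For each source $c$ and each $j\le R$, define a minimal envied set $T(c,j)$ as follows.
\begin{itemize}
\item If $X_c$ is not special, take a minimal envied subset of $X_c\cup\{g_j\}$. An agent who envies it must see $g_j$, because $X_c$ is not envied.
\item If $X_c$ contains the anchor $x_z$ of some $z\in Z^*$, take a minimal envied subset of $T\cup\{x_z\}$, where $T$ is a test of $z$ in kit $j$. One exists because (ii) fails. By \eqref{eq:onlyhubs}, it contains $x_z$ and only hubs envy it.
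\end{itemize}
In both cases we can choose an agent $e(c,j)\in N(g_j)\cup H$ who envies $T(c,j)$.

For each agent $i$, fix a source $\operatorname{root}(i)$ from which $i$ is reachable in the envy graph. Form a digraph whose $j$-th part is a separate copy of $\{\operatorname{root}(i):i\in N(g_j)\cup H\}$. Each part is nonempty and has at most $2r$ vertices. For every vertex $c$ outside part $j$, draw an arc to $c$ from the vertex $\operatorname{root}(e(c,j))$ of part $j$. By Theorem~\ref{thm:rainbow}, some cycle visits each part at most once.

Replace each arc of this cycle by an envy path from $\operatorname{root}(e(c,j))$ to $e(c,j)$, followed by an arc from $e(c,j)$ to $c$ with label $j$. This gives a closed walk on the agents in which no label is repeated. Choose a simple cycle in this walk, allowing a loop. On this cycle, the tail of an envy arc takes the bundle of its head, and the tail of an arc into $c$ with label $j$ takes $T(c,j)$. The new bundles are disjoint, since the heads and the labels are distinct.

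Every agent on the cycle gains, and every new bundle is an old bundle or a minimal envied set. The goods that return to the pool come from the bundles of sources, so they are not envied. The allocation is therefore valid. By \eqref{eq:onlyhubs}, each anchor of $Z^*$ that moves goes to a hub, together with part of one test. So the invariant is preserved.
\end{proof}

In case (i), the pool consists of $O(s)$ goods and the remains of the halves of the reserves. Each half fails to block at least $2q-O(d)-r\ge q$ protected agents, so Lemma~\ref{lem:place} finishes the construction. In case (ii), we delete from the stocks the goods that have left the pool, and we begin a new phase. It remains to show that this cannot go on for long.

\begin{lemma}\label{lem:phases}
There are $O(n^{5\beta/2})$ phases. Throughout them, at least $n^{1-\beta}/2$ agents are protected, and the stocks are large enough to form the kits.
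\end{lemma}

\begin{proof}
For a hub $k$, let $\delta_k$ be her least gap at a protected agent. This number never decreases. Consider a phase that ends in case (ii), with the agent $z$ and the kit $j$. At the start of Step 3, the reserve $\Xi_j$ blocked $z$. So at that time some hub $k$ had
\[
\delta_k\ \le\ \Delta_k(z)\ <\ v_k(\Xi_j)/4\ \le\ m\,b_k ,
\]
where the last inequality holds because the goods worth more than $b_k$ were set aside in Step 1. In particular $b_k>0$. We charge the phase to $k$.

Put $\mu=\max\{v_k(\Xi_j)/2,\ b_k\}$. At the start of Step 3 we had $\Delta_k(z)<\mu/2$. At its end, condition (ii) for the tests $\Xi_j(z)$ and $\{f_{j,k}\}$ gives $\Delta_k(z)\ge\mu$. So $u_k$ rose by more than $\mu/2$, and so did all the gaps of $k$. Since $\mu/2\ge\max\{\delta_k,b_k/2\}$, the number $\delta_k$ at least doubled and is now at least $b_k/2$.

A phase is charged to $k$ only while $\delta_k<m\,b_k$. So at most $\log_2m+3$ phases are charged to $k$ for each value of $b_k$. By \eqref{eq:values} and $\log_2m\le2n^\beta$, the number of phases is at most
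\[
1+r\,(n/s+6)(\log_2m+3)=O(n^{5\beta/2}).
\]

Each phase costs $O(\sqrt n+q\log m+d)=O(n^{1-4\beta})$ protected agents. The total cost is $O(n^{1-3\beta/2})=o(n^{1-\beta})$. Each phase also removes at most $r$ goods from a stock. So a stock with $b_k>0$ always has $s-O(n^{5\beta/2})$ goods, and the kits need only a constant number. These bounds apply to every initial sequence of phases, so by induction each phase can be carried out as described.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the allocation of Lemma~\ref{lem:start}. If at least $\kappa n$ sources hold packs, apply Lemma~\ref{lem:packs}. Otherwise at least $\kappa n$ sources hold single goods, and we run the phases. By Lemma~\ref{lem:phases} there is a last phase, and it ends with the complete EFX allocation given by Lemma~\ref{lem:place}.
\end{proof}

Finally, merging small goods gives a guarantee for any number of goods.

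\begin{corollary}\label{cor:approx}
Fix $r$, let $\varepsilon=6^{-r}/12$, and let $n$ be sufficiently large. Every additive instance of rank at most $r$ with $n$ agents has a complete $(1-\theta)$-EFX allocation, where $\theta=2^{-n^\varepsilon/2}$.
\end{corollary}

\begin{proof}
Let $L_i$ be the value to agent $i$ of all goods except her $n$ best, and put $\lambda_i=\theta L_i/(4n)$. Start with each good as its own \emph{lot}. Merge two lots with the same endpoints whenever their union is worth at most $\lambda_i$ to every agent $i$.

When this stops, for each set of endpoints there is at most one lot that is worth at most $\lambda_i/2$ to every $i$. For a fixed $i$, at most $n+8n/\theta$ lots are worth more than $\lambda_i/2$ to her. So there are at most $(n+1)^r+n(n+8n/\theta)\le2^{n^\varepsilon}$ lots. Theorem~\ref{thm:main} gives a complete EFX allocation of the lots.

Fix an agent $i$. A bundle with at least two lots is worth at most $2u_i$ to her, and a bundle consisting of one merged lot is worth at most $\lambda_i$. The other bundles contain at most $n$ goods in total. Hence $L_i\le n\max\{2u_i,\lambda_i\}$, which gives $L_i\le2nu_i$ and $\lambda_i\le\theta u_i$.

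Now let $g\in X_j$. Removing the whole lot of $g$ from $X_j$ leaves a value of at most $u_i$, and the rest of that lot is worth at most $\lambda_i$. So $v_i(X_j\setminus\{g\})\le(1+\theta)u_i$, and the allocation is $(1-\theta)$-EFX.
\end{proof}

\end{document}
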